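\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Nc}{N_{\mathrm{curv}}}
\newcommand{\Ng}{N_{\mathrm{geo}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
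\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{\large MEASURE CONTRACTION PROPERTY AND CURVATURE EXPONENT OF STEP-TWO CARNOT GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every sub-Riemannian Carnot group of step two satisfies the measure contraction property $\MCP(0,N)$ for some $N$, but the known proof yields no value of $N$. We show that in rank $k$ and corank $m$ one can take $N=k+3+(m-1)(k^2-1)$, which is optimal for $m\le2$. One can also take $N=k^3/3+O(k^{5/2})$, and this leading term is optimal. We prove that the free step-two group with three generators has curvature exponent $14$, equal to its geodesic dimension. For $k$ generators, the ratio of these two invariants tends to $1$ as $k\to\infty$. Finally, we compute the curvature exponent of infinitely many groups on which it exceeds the geodesic dimension. For the group of the star graph with $m$ edges, it is $9m-4$.
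\end{abstract}

\noindent\textbf{\textit{Keywords---}} Carnot groups, Measure contraction property, Curvature exponent

\noindent\textbf{\textit{MSC (2020)---}} 53C17, 53C23, 49Q22

\tableofcontents

\section{Introduction}

The measure contraction property of Ohta \cite{Oht07} and Sturm \cite{Stu06} is a synthetic Ricci curvature bound which, unlike the curvature-dimension condition, holds on many sub-Riemannian spaces. On a Carnot group with Haar measure $\m$, the property $\MCP(0,N)$ requires that $\m(\Omega_t)\ge t^N\m(\Omega)$, where $\Omega_t$ is the contraction of a set $\Omega$ by a factor $t$ along geodesics towards a point. The least such $N$ is the \emph{curvature exponent} $\Nc$, introduced by Rifford \cite{Rif13}. It is bounded from below by the \emph{geodesic dimension} $\Ng$ of \cite{ABR18,Riz16}, which describes the limit $t\to0$ only.

Few curvature exponents are known. Juillet computed those of the Heisenberg groups \cite{Jui09}. Rizzi found the value $k+3$ for groups of rank $k$ and corank one \cite{Riz16}, and Barilari and Rizzi treated the generalised H-type groups \cite{BR18}. In all these cases $\Nc=\Ng$, and Rizzi asked whether this is a general fact. Nicolussi Golo and Zhang \cite{NZ24} computed further examples and answered in the negative, by proving a better lower bound on $\Nc$. Zhang \cite{Zha25} then showed that this bound is not always sharp either.

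In the other direction, Badreddine and Rifford \cite{BaR20} proved that $\Nc<\infty$ on every Carnot group of step two. The measure contraction property can fail in step three \cite{BoR25}, and also on step-two manifolds that are not groups \cite{RZ26}. As Borza and Rizzi point out in \cite{BoR25}, the theorem of Badreddine and Rifford gives no explicit range for $N$. This leaves two problems. The first is to find such a range for all step-two groups. The second is Rizzi's question for the free step-two groups $\F_k$ with $k$ generators, of which all other step-two groups are quotients. We know of no published numerical upper bound on $\Nc(\F_k)$ for any $k\ge3$.

Our starting point is the method used by Borza and Tashiro \cite{BT23} for the $\ell^p$-Heisenberg groups. They write $\Nc$ as the supremum of the logarithmic derivative of the Jacobian of the exponential map. They then blow up this function at a covector where the Jacobian degenerates. The limit depends on the direction of approach, and its maximum can exceed every order of vanishing of the Jacobian. We carry out the same two steps at the abnormal covectors of a step-two group. Since the Jacobian is now a large determinant, we study its logarithmic derivative through a quadratic minimisation problem. Blow-ups of that problem give lower bounds on $\Nc$, and test fields modelled on the limiting minimisers give upper bounds.

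Throughout the paper, $k$ is the rank of the group, $m$ is its corank, and
\[
\N_k:=1^2+2^2+\dots+k^2=\frac{k(k+1)(2k+1)}{6}.
\]
Our first result solves the first problem.

\begin{maintheorem}[Explicit measure contraction, Theorems \ref{thm:corank} and \ref{thm:rank}]\label{thm:A}
Let $\G$ be a step-two Carnot group, with any scalar product on its first layer. Then
\begin{enumerate}
\item[\normalfont 1)] $\Nc(\G)\le k+3+\big(\min(m,k-1)-1\big)(k^2-1)$;
\item[\normalfont 2)] $\Nc(\G)\le\N_k+4k(k+1)^{3/2}$.
\end{enumerate}
\end{maintheorem}

For $m=1$, the first bound is Rizzi's. The next two theorems show that it is also attained for $m=2$ in every rank $k\ge3$, and that the second bound is asymptotically sharp. The geodesic dimension of $\F_k$ is $\N_k$ (see Remark \ref{rem:geo}).

\begin{maintheorem}[Free groups, Theorem \ref{thm:free}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item[\normalfont 1)] The group $\F_3$ satisfies $\MCP(K,N)$ if and only if $K\le0$ and $N\ge14$. In particular, $\Nc(\F_3)=\Ng(\F_3)$.
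\item[\normalfont 2)] As $k\to\infty$, we have $\Nc(\F_k)/\Ng(\F_k)=1+O(k^{-1/2})$.
\end{enumerate}
\end{maintheorem}

This settles the second problem in rank three, and to leading order in large rank. We expect that $\Nc(\F_k)=\N_k$ for all $k$, but we do not prove this equality for any $k\ge4$.

For $p\ge2$ and $l\ge1$, let $\G_{p,l}$ be the step-two group whose first layer has the orthonormal basis $X_1,\dots,X_p,Y_1,\dots,Y_l$, whose second layer has the basis $Z_0,\dots,Z_l$, and whose non-zero brackets are
\[
[X_j,X_{j+1}]=Z_0\quad(1\le j<p),\qquad [X_1,Y_i]=Z_i\quad(1\le i\le l).
\]
It has rank $k=p+l$, corank $m=l+1$ and geodesic dimension $k+3m$. For $p=2$, it is the group of the star graph with $m$ edges, see \cite[Section 10]{Li21}.

\begin{maintheorem}[Groups with a gap, Theorem \ref{thm:gap}]\label{thm:C}
If $p$ is even or $l=1$, then $\Nc(\G_{p,l})=p+3+l(p+1)^2$. In particular:
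\begin{enumerate}
\item[\normalfont 1)] the group of the star graph with $m$ edges has $\Nc=9m-4$ and $\Ng=4m+1$;
\item[\normalfont 2)] the largest curvature exponent in rank $k\ge3$ and corank two is $k^2+k+2$.
\end{enumerate}
\end{maintheorem}

The gap between the two invariants can therefore be quadratic in the dimension, even in corank two. To our knowledge, no exact exponent had been published for a sub-Riemannian Carnot group with such a gap. As in \cite{BT23}, the blow-up has its maximum in an intermediate direction (see Remark \ref{rem:profile}). Here that maximum turns out to be the curvature exponent itself.

Two further ideas come from earlier work. The passage from a horizontal Hessian bound to measure contraction is used in \cite{BaR20}. The appearance of squares of integers as small-time eigenvalues of this Hessian is due to Agrachev, Barilari and Rizzi \cite{ABR18}.

\section{Preliminaries}

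\subsection{Curvature exponent and geodesic dimension}\label{sec:mcp}

A step-two Carnot group $\G$ has a Lie algebra $V\oplus Z$, where $Z=[V,V]\neq0$ is central and $V$ is Euclidean. We put $k=\dim V$ and $m=\dim Z$, and identify $\G$ with $V\oplus Z$, with the product
\[
(x,z)\cdot(x',z')=\big(x+x',\,z+z'+\tfrac12[x,x']\big).
\]
The free group $\F_k$ is the case $Z=\Lambda^2V$. We equip $\G$ with its Carnot--Carath\'eodory distance $\mathsf d$ and the Lebesgue measure $\m$, and denote the identity by $o$.

For a Borel set $\Omega$ and $t\in[0,1]$, let $\Omega_t$ be the set of points $\gamma(t)$, where $\gamma:[0,1]\to\G$ is a constant speed minimising geodesic from $o$ to a point of $\Omega$. Step-two groups have negligible cut locus \cite[Proposition 15]{Rif13}. By \cite[Lemma 2.3]{Oht07} and left-invariance, $\MCP(0,N)$ is then equivalent to
\[
\m(\Omega_t)\ge t^N\m(\Omega)\qquad\text{for all $\Omega$ and all }t\in[0,1].
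\]
Since $\G$ is unbounded and has dilations, $\MCP(K,N)$ holds if and only if $K\le0$ and $N\ge\Nc$, see \cite{Riz16}. The geodesic dimension is the infimum of the $N$ such that $\limsup_{t\to0}t^{-N}\m(\Omega_t)=\infty$ for some bounded $\Omega$ of positive measure.

\subsection{Exponential sums}

Integrals without limits are taken over $[0,1]$, and Hermitian products are linear in the first variable. For $\mu\in\R^n$, let $E(\mu)\subset L^2([0,1];\C)$ be the $n$-dimensional kernel of $\prod_j(\frac{d}{ds}-i\mu_j)$. Let $\K_\mu(s,s')$ be the integral kernel of the orthogonal projection $P$ onto $E(\mu)$. It depends smoothly on $\mu\in\R^n$, because the solutions of the differential equation do. For $\mu=0$ we obtain the polynomials of degree less than $n$, and the Legendre basis gives
\begin{equation}\label{eq:legendre}
\K_0(1,1)=1+3+\dots+(2n-1)=n^2.
\end{equation}

Part (i) of the next lemma is an inequality of Nikolskii type. With $(\pi n/2)^2$ in place of $n^2$ it is \cite[Theorem 2.3]{Erd16}, where that constant is credited to Denisov and the value $n^2$ is suggested. The lemma is only a tool for us, and we prove it in full to keep the paper self-contained.

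\begin{lemma}\label{lem:kernel}
For every $\mu\in\R^n$,
\[
\text{\normalfont(i)}\quad\K_\mu(1,1)\le n^2,\qquad\qquad
\text{\normalfont(ii)}\quad\int(1-s)\,|\K_\mu(s,1)|^2\,ds=\frac n2.
\]
\end{lemma}

\begin{proof}
Write $\K=\K_\mu$ and $\kappa(\mu)=\K(1,1)$, and suppose first that the $\mu_j$ are distinct. Let $e_j(s)=e^{i\mu_js}$, let $e_j^*\in E(\mu)$ be the dual basis, and set
\[
r_j=(1-P)(se_j),\qquad z_j=r_j(1)\overline{e_j^*(1)}.
\]
The antiunitary map $\psi(s)\mapsto\overline{\psi(1-s)}$ preserves $E(\mu)$, so it commutes with $P$. It multiplies $e_j$ and $e_j^*$ by $e^{-i\mu_j}$, and $r_j$ by $-e^{-i\mu_j}$. Hence $\K(0,0)=\kappa$, each of $|r_j|$ and $|e_j^*|$ has equal values at $0$ and $1$, and $r_j(0)\overline{e_j^*(0)}=-\overline{z_j}$.

Since $r_j\perp E(\mu)$ and $E(\mu)$ is stable under differentiation,
\[
2\re z_j=\big[r_j\overline{e_j^*}\big]_0^1=\ip{\dot r_j-i\mu_jr_j}{e_j^*}
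=\big\langle e_j-(\tfrac d{ds}-i\mu_j)P(se_j),\,e_j^*\big\rangle=1.
\]
In the last step we used that $(\frac d{ds}-i\mu_j)E(\mu)$ is spanned by the $e_l$ with $l\ne j$.

From $\K(s,s')=\sum_je_j(s)\overline{e_j^*(s')}$ we get
\[
R(s,s'):=\sum_jr_j(s)\overline{e_j^*(s')}=s\K(s,s')-\int\K(s,\tau)\,\tau\,\K(\tau,s')\,d\tau.
\]
Taking the real part at $s=s'=1$ proves (ii), which extends to all $\mu$ by continuity. The same formula gives $\K(1,0)=R(1,0)-\overline{R(0,1)}$, and so
\begin{equation}\label{eq:K10}
|\K(1,0)|\le2\sum_j|z_j|.
\end{equation}

We now express both sides of \eqref{eq:K10} in terms of $\kappa$. The derivative $\partial_{\mu_j}P$ is the sum of the operator $\psi\mapsto i\ip{\psi}{e_j^*}r_j$ and its adjoint. Thus $\partial_j\kappa=-2\im z_j$, and $4|z_j|^2=1+(\partial_j\kappa)^2$. Next, by scaling, the reproducing kernel of $E(\mu)$ in $L^2([0,t])$ has the value $t^{-1}\kappa(t\mu)$ at $(0,0)$. Differentiating the inverse Gram matrix at $t=1$ yields $\mu\cdot\nabla\kappa-\kappa=-|\K(1,0)|^2$. By \eqref{eq:K10} and the Cauchy--Schwarz inequality,
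\begin{equation}\label{eq:HJ}
\kappa-\mu\cdot\nabla\kappa\le n^2+n|\nabla\kappa|^2.
\end{equation}
By continuity, this holds on all of $\R^n$.

The function $\kappa$ is bounded. Indeed, if $T_h$ is the translation by $h$, then $\prod_j(T_h-e^{i\mu_jh})$ annihilates $E(\mu)$. Therefore $|\psi(0)|\le\sum_{l=1}^n\binom nl|\psi(lh)|$ for $\psi\in E(\mu)$, and averaging over $h\in[0,1/n]$ gives $|\psi(0)|\le C_n\|\psi\|_{L^2}$.

It follows that $\kappa-\eps\sqrt{1+|\mu|^2}$ attains its maximum for each $\eps>0$. At a maximum point, $|\nabla\kappa|\le\eps$ and $\mu\cdot\nabla\kappa\le\eps\sqrt{1+|\mu|^2}$. By \eqref{eq:HJ}, the maximum is at most $n^2+n\eps^2$. Letting $\eps\to0$ proves (i).
\end{proof}

For $\omega\in\R$ and a complex function $g$, put
\[
I_\omega(g):=\int\Big(\big|\dot g-\tfrac{i\omega}{2}g\big|^2-\tfrac{\omega^2}{4}|g|^2\Big).
\]

\begin{lemma}\label{lem:moment}
Given $\omega,\nu_1,\dots,\nu_{n-1}\in\R$, there is a smooth function $g$ such that $g(0)=0$, $g(1)=1$, $\int ge^{i\nu_js}\,ds=0$ for all $j$, and $I_\omega(g)\le n^2$.
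\end{lemma}

\begin{proof}
Let $\mu_j=-\nu_j-\omega/2$ for $j<n$ and $\mu_n=0$, and set $\eta(s)=\int_0^s\K_\mu(\cdot,1)$. Since $1\in E(\mu)$, we have $\eta(1)=1$. For $j<n$, the space $E(\mu)$ contains a primitive $\psi$ of $e^{i\mu_js}$, and
\[
\int\eta\,e^{-i\mu_js}\,ds=\overline{\psi(1)}-\ip{\K_\mu(\cdot,1)}{\psi}=0.
\]
Hence $g=e^{i\omega(s-1)/2}\eta$ satisfies the constraints, and $I_\omega(g)\le\int|\dot\eta|^2=\K_\mu(1,1)\le n^2$.
\end{proof}

\section{Geometry of step-two Carnot groups}

\subsection{Exponential map}

Let $\mathcal H$ be the space of paths $x\in H^1([0,1];V)$ with $x(0)=0$. The horizontal lift of $x$ from $o$ has the same length as $x$, and it ends at
\[
\mathrm{End}(x)=\Big(x(1),\ \tfrac12\int[x,\dot x]\Big).
\]
For $\theta\in Z^*$, define the skew-symmetric operator $A_\theta$ on $V$ by $\ip{A_\theta v}{w}=\theta([v,w])$. To a covector $\lambda=(\xi,\theta)\in V\times Z^*$ we associate
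\[
A=A_\theta,\qquad u(s)=e^{sA}\xi,\qquad x(s)=\int_0^su.
\]
The lift of $x$ is the normal geodesic $t\mapsto\exp^t(\lambda)=\exp^1(t\lambda)$. We denote the Jacobian determinant of $\exp^t$ by $\J^t$.

Let $D$ be the set of $\lambda$ such that $\J^t(\lambda)\ne0$ for $t\in(0,1]$ and this geodesic, restricted to $[0,1]$, is the unique minimiser between its endpoints. We use the following known facts, see \cite[Sections 1 and 3]{NZ24} and \cite[Proposition 15]{Rif13}. The set $D$ is open, and $tD\subseteq D$ for $t\in(0,1]$. The map $\exp^1$ is a diffeomorphism from $D$ onto an open set $\Sigma$ of full measure. Finally,
\begin{equation}\label{eq:volume}
\m(\Omega_t)=\int_{D\cap(\exp^1)^{-1}(\Omega)}|\J^t(\lambda)|\,d\lambda.
\end{equation}
In particular, $f:=\frac12\mathsf d(o,\cdot)^2$ is smooth on $\Sigma$, since $f(\exp^1(\lambda))=\frac12|\xi|^2$ for $\lambda\in D$.

\subsection{Second variation}\label{sec:second}

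For $\lambda\in D$ and $q=\exp^1(\lambda)$, the \emph{horizontal Hessian} is the quadratic form
\[
H_\lambda(w):=\frac{d^2}{d\eps^2}\Big|_{\eps=0}f\big(q\cdot(\eps w,0)\big),\qquad w\in V.
\]
For any $\lambda$, we call $y\in\mathcal H$ \emph{admissible} if $\int[y,u]=0$, and we set
\[
I(y):=\int\big(|\dot y|^2-\ip{Ay}{\dot y}\big).
\]
Integration by parts gives, for all $y\in\mathcal H$,
\begin{gather}
\mathrm{End}(x+y)=\mathrm{End}(x)\cdot\Big(y(1),\ \int[y,u]+\tfrac12\int[y,\dot y]\Big),\label{eq:end}\\
\int\ip{u}{\dot y}=\ip{u(1)}{y(1)}+\theta\Big(\int[y,u]\Big).\label{eq:first}
\end{gather}

\begin{proposition}\label{prop:second}
For $\lambda\in D$, the horizontal gradient of $f$ at $q$ is the left translate of $u(1)$, and
\[
H_\lambda(w)=\min\{I(y)\mid y\text{ admissible},\ y(1)=w\}.
\]
\end{proposition}

\begin{proof}
Let $F(w,\zeta)=f(q\cdot(w,\zeta))$ and $Ly=(y(1),\int[y,u])$. The map $L$ is onto, because $\J^1(\lambda)\ne0$. The function
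\[
\mathcal F(y)=\tfrac12\int|u+\dot y|^2-f(\mathrm{End}(x+y))
\]
is non-negative on $\mathcal H$, vanishes at $0$, and is smooth near $0$. Thus $d_0\mathcal F=0$. By \eqref{eq:end} and \eqref{eq:first}, this means that $d_0F(w,\zeta)=\ip{u(1)}{w}+\theta(\zeta)$, which proves the first claim. Using this formula for $d_0F$, we find
\[
0\le d_0^2\mathcal F(y,y)=I(y)-d_0^2F(Ly,Ly).
\]
Hence $H_\lambda(y(1))\le I(y)$ for admissible $y$.

Now let $x+y_\eps$ be the projection of the minimising geodesic to $q\cdot(\eps w,0)$. It depends smoothly on $\eps$, and $\mathcal F(y_\eps)=0$. The field $y=\partial_\eps y_\eps|_{\eps=0}$ therefore satisfies $Ly=(w,0)$ and $d_0^2\mathcal F(y,y)=0$, so it realises the equality.
\end{proof}

We shall also use complex fields. Extend the bracket bilinearly to $V\otimes\C$, and extend $H_\lambda$ and $I$ as Hermitian forms. Separating real and imaginary parts shows that $H_\lambda(y(1))\le I(y)$ still holds for admissible $y$.

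Let $V'\subseteq V$ be the span of the values of $u$, and $d=\dim V'$. The vector $\xi$ is cyclic for $A|_{V'}$. We can thus choose a unitary basis $v_1,\dots,v_k$ of $V\otimes\C$ with $Av_a=i\omega_av_a$ and
\begin{equation}\label{eq:u}
u(s)=\sum_{a=1}^d\xi_ae^{i\omega_as}v_a,
\end{equation}
where $\xi_1,\dots,\xi_d$ are non-zero and $\omega_1,\dots,\omega_d$ are distinct. For $y=\sum_ay_av_a$ we have $I(y)=\sum_aI_{\omega_a}(y_a)$. Such a field is admissible as soon as
\begin{equation}\label{eq:sufficient}
\int y_ae^{i\omega_bs}\,ds=0\qquad\text{whenever }[v_a,v_b]\ne0.
\end{equation}

\section{Jacobian of the exponential map}

\subsection{Logarithmic derivative at regular covectors}

The following is the counterpart of the differential criterion of \cite{BT23}; compare also \cite{BaR20}.

\begin{proposition}\label{prop:criterion}
For $\lambda\in D$ and $t\in(0,1]$, we have $t\,\partial_t\log|\J^t(\lambda)|=\tr H_{t\lambda}$. Consequently,
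\[
\Nc(\G)=\sup_{\lambda\in D}\tr H_\lambda.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:second}, $t\,\partial_t\exp^t(\lambda)$ is the horizontal gradient of $f$ at $\exp^t(\lambda)$. Left-invariant vector fields are divergence-free, so the divergence of this gradient is $\tr H_{t\lambda}$. The first claim is now Liouville's formula.

By \eqref{eq:volume} and the continuity of $\J^t$, the property $\MCP(0,N)$ is equivalent to $|\J^t|\ge t^N|\J^1|$ on $D$ for all $t\in(0,1]$. Differentiating at $t=1$ gives $\tr H_\lambda\le N$ on $D$. The converse follows by integrating from $t$ to $1$.
\end{proof}

\subsection{Blow-up at singular covectors}

A field $y$ is admissible exactly when it is $L^2$-orthogonal to all the functions $A_{\theta'}u$ with $\theta'\in Z^*$. At an abnormal covector, this space of functions has dimension less than $m$. Its limit depends on the way the covector is approached, and it determines the limit of $H_\lambda$.

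\begin{lemma}\label{lem:blowup}
Let $\lambda_\eps=(\xi_\eps,\theta_\eps)$, with $\theta_\eps\to0$ as $\eps\to0$. Suppose that there are $\theta_\eps^1,\dots,\theta_\eps^m\in Z^*$ such that the functions $A_{\theta_\eps^i}u_\eps$ converge in $L^2$ to linearly independent functions $\psi_i$. Then $\lambda_\eps\in D$ for small $\eps$, and
\[
\lim_{\eps\to0}H_{\lambda_\eps}(w)=\min\Big\{\int|\dot y|^2\ \Big|\ y\in\mathcal H,\ y(1)=w,\ \int\ip{y}{\psi_i}=0\text{ for all }i\Big\}.
\]
\end{lemma}

\begin{proof}
For $y\in\mathcal H$ we have
\begin{equation}\label{eq:close}
\Big|I(y)-\int|\dot y|^2\Big|\le\|A\|\int|\dot y|^2.
\end{equation}
Take $\eps$ so small that $\|A\|<1$ and the functions $A_{\theta_\eps^i}u_\eps$ are independent, and drop it from the notation. Then $I$ is positive definite, the $\theta^i$ form a basis of $Z^*$, and $\theta'\mapsto A_{\theta'}u$ is injective.

If $\mathrm{End}(x+y)=\mathrm{End}(x)$, then \eqref{eq:end} and \eqref{eq:first} give $\int|u+\dot y|^2=\int|u|^2+I(y)$. So the lift of $x$ is the unique minimiser.

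Suppose that $(\xi',\theta')$ lies in the kernel of $d_\lambda\exp^1$. The corresponding variation $y$ of $x$ is admissible, vanishes at $0$ and $1$, and solves $\ddot y=A\dot y+A_{\theta'}u$ with $\dot y(0)=\xi'$. Then $I(y)=-\int\ip{A_{\theta'}u}{y}=0$. Hence $y=0$, and so $(\xi',\theta')=0$. The same argument applies to $t\lambda$ for $t\in(0,1]$, because $u$ is analytic. Thus $\lambda\in D$.

By Proposition \ref{prop:second} and \eqref{eq:close}, we may replace $I(y)$ by $\int|\dot y|^2$ when computing the limit. We are then minimising the squared norm of $\mathcal H$ under $k+m$ linear constraints. The minimum is given by the inverse Gram matrix of the constraint functionals. These functionals converge in norm to linearly independent ones, so the minima converge.
\end{proof}

\begin{proposition}\label{prop:lowerfree}
On $\F_k$, suppose that $\xi$ is cyclic for $A_\theta$. Then $(\xi,\eps\theta)\in D$ for small $\eps>0$, and the eigenvalues of $H_{(\xi,\eps\theta)}$ tend to $1^2,2^2,\dots,k^2$. In particular, $\Nc(\F_k)\ge\N_k$.
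\end{proposition}

\begin{proof}
Let $e_1,\dots,e_k$ be the Gram--Schmidt basis of $\xi,A_\theta\xi,\dots,A_\theta^{k-1}\xi$. Then $\ip{u_\eps}{e_a}=c_a(\eps s)^{a-1}+O(\eps^a)$, with $c_a>0$. On $\F_k$ every skew-symmetric operator is of the form $A_{\theta'}$, and for $a<b$,
\[
\eps^{1-a}\big(\ip{u_\eps}{e_a}e_b-\ip{u_\eps}{e_b}e_a\big)\longrightarrow c_as^{a-1}e_b.
\]
These $\binom k2$ limits are independent, so Lemma \ref{lem:blowup} applies.

The limit problem decouples: the $b$-th component $g$ of $y$ must be orthogonal to $1,s,\dots,s^{b-2}$. Equivalently, $\int\dot g\,\psi=g(1)\psi(1)$ for every polynomial $\psi$ of degree less than $b$. By \eqref{eq:legendre}, the least value of $\int\dot g^2$ is $b^2g(1)^2$. The last claim follows from Proposition \ref{prop:criterion}.
\end{proof}

\begin{proposition}\label{prop:lowergap}
For all $p\ge2$ and $l\ge1$, we have $\Nc(\G_{p,l})\ge p+3+l(p+1)^2$.
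\end{proposition}

\begin{proof}
Let $A_0,\dots,A_l$ be the operators associated with the basis dual to $Z_0,\dots,Z_l$. Thus $A_0Y_i=0$ and $A_0X_j=X_{j+1}-X_{j-1}$, where $X_0=X_{p+1}=0$. Fix a real polynomial $Q$ of degree exactly $p-1$. Take $A=\eps A_0$, and define $\xi_\eps$ in the span of the $X_j$ by the triangular system
\[
\eps^j\ip{A_0^j\xi_\eps}{X_1}=Q^{(j)}(0),\qquad 0\le j\le p-1.
\]
Then $\eps^{p-1}\xi_\eps\to cX_p$ for some $c\ne0$, and Taylor's formula gives $\ip{u_\eps}{X_1}=Q+O(\eps)$. Therefore
\[
\eps^{p-1}A_0u_\eps\to-cX_{p-1},\qquad A_iu_\eps=\ip{u_\eps}{X_1}Y_i\to Q\,Y_i\quad(1\le i\le l).
\]
Lemma \ref{lem:blowup} applies, and the limit problem decouples again. The direction $X_{p-1}$ contributes $4$ to the trace, and each other $X_j$ contributes $1$. Each $Y_i$ contributes
\[
M(Q):=\min\Big\{\int\dot g^2\ \Big|\ g(0)=0,\ g(1)=1,\ \int gQ=0\Big\}.
\]

We now choose the direction of approach. Let $\gamma=\K_0(\cdot,1)$, where $\K_0$ is the kernel of the polynomials of degree at most $p$. Then $\gamma$ has degree $p$, and $\int\gamma^2=\gamma(1)=(p+1)^2$. For $Q=\dot\gamma$, the last constraint reads $\int\dot g\gamma=(p+1)^2$. The Cauchy--Schwarz inequality gives $M(Q)\ge(p+1)^2$, and we conclude by Proposition \ref{prop:criterion}.
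\end{proof}

\begin{remark}\label{rem:profile}
On the five-dimensional group $\G_{2,1}$, the choice $Q(s)=s-\frac12+\delta$ gives
\[
\lim_{\eps\to0}\tr H_{\lambda_\eps}=5+M(Q)=9+\frac{2+60\delta}{1+60\delta^2}.
\]
This function of $\delta$ plays the role of the limiting profile in \cite{BT23}. It tends to the geodesic dimension $9$ at infinity, and attains its maximum $14$ at $\delta=1/10$.
\end{remark}

\begin{remark}\label{rem:geo}
The geodesic dimension is the least order of vanishing of $t\mapsto\J^t(\lambda)$ at $0$, see \cite[Section 1.4]{NZ24}. By analyticity, an order that is attained on a non-empty open set of covectors is the least one. Proposition \ref{prop:second} gives $H_{t\lambda}=H_{(\xi,t\theta)}$, so the order is $\lim_{t\to0}\tr H_{(\xi,t\theta)}$. Proposition \ref{prop:lowerfree} thus recovers $\Ng(\F_k)=\N_k$; compare \cite[Section 7.2]{NZ24}. On $\G_{p,l}$ we have $[\xi,V]=Z$ for $\xi$ near $X_1$. Lemma \ref{lem:blowup} then applies with constant functions $\psi_i$, and gives $\Ng=(k-m)+4m$.
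\end{remark}

\section{Measure contraction property in terms of the corank}

We turn to upper bounds. Fix $\lambda\in D$, and let $h_1\le\dots\le h_k$ be the eigenvalues of $H_\lambda$.

\begin{lemma}\label{lem:eigen}
\leavevmode
\begin{enumerate}
\item[\normalfont(i)] We have $h_k\le k^2$. If $[\ker A,\ker A]=0$, then also $h_k\le(1+\rank A)^2$.
\item[\normalfont(ii)] If $m\le k-1$, then $h_{k-m}\le1$ and $h_{k-m+1}\le4$.
\item[\normalfont(iii)] We have $\|A\|\le2\pi k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each $a$, condition \eqref{eq:sufficient} involves at most $k-1$ frequencies, since $[v_a,v_a]=0$. Let $g_a$ be the function given by Lemma \ref{lem:moment} for these frequencies and $\omega=\omega_a$. For $w=\sum_aw_av_a$, the field $y^w=\sum_aw_ag_av_a$ is admissible and ends at $w$. Hence $H_\lambda(w)\le I(y^w)\le k^2|w|^2$.

If $[\ker A,\ker A]=0$, then \eqref{eq:sufficient} involves at most $\rank A$ frequencies for each $a$. Indeed, when $\omega_a\neq0$ it involves only $0$ and the non-zero $\omega_b$ with $b\ne a$. When $\omega_a=0$, it involves only the non-zero $\omega_b$. The same construction gives the second bound.

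(ii) For $w\in V$, the field $y=sw$ has $I(y)=|w|^2$. It is admissible under $m$ linear conditions on $w$, so $h_{k-m}\le1$ by the min-max principle.

Next, choose $g_a$ from Lemma \ref{lem:moment} with the single constraint $\int g_ae^{-i\omega_as}\,ds=0$, and define $y^w$ as before. Then $I(y^w)\le4|w|^2$, and
\[
\theta\Big(\int[y^w,u]\Big)=\int\ip{Ay^w}{u}=\sum_{a=1}^di\omega_aw_a\overline{\xi_a}\int g_ae^{-i\omega_as}\,ds=0.
\]
If $\theta\ne0$, admissibility of $y^w$ thus imposes at most $m-1$ complex linear conditions on $w$, and so $h_{k-m+1}\le4$. The case $\theta=0$ follows by continuity.

(iii) Fix $a$. There is a non-zero complex combination $\eta$ of $\sin(\pi s),\dots,\sin(k\pi s)$ such that $y=e^{i\omega_as/2}\eta\,v_a$ satisfies the at most $k-1$ conditions \eqref{eq:sufficient}. Since $y(1)=0$, we get $0\le I(y)\le(k^2\pi^2-\omega_a^2/4)\int|\eta|^2$.
\end{proof}

Part (ii) says nothing about $\F_3$, where $m=k$. The next lemma replaces it, using two fields that are admissible in every step-two group.

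\begin{lemma}\label{lem:two}
We have $h_1+h_2\le5$.
\end{lemma}

\begin{proof}
By dilation and continuity, we may assume that $|\xi|=1$ and $A\xi\ne0$. Set
\[
c=\int su(s)\,ds,\qquad y_1(s)=su(s),\qquad y_2(s)=sc.
\]
Both fields are admissible, since $[u,u]=0$ and $[c,c]=0$. Put $\alpha=\ip{c}{u(1)}$ and $\beta=\ip{Ac}{u(1)}$. Using $\dot u=Au$ and $\int s\dot y_1=u(1)-c$, we find
\[
I(y_1)=1,\qquad I(y_2)=|c|^2,\qquad I(y_1,y_2)=\alpha-\beta/2,
\]
where $I(\cdot,\cdot)$ is the polarisation of $I$.

We have $Ac=u(1)-\int u$, and $u$ is a non-constant unit vector, so $\beta>0$. In particular, $u(1)$ and $c$ span a plane. The sum $h_1+h_2$ is at most the trace of $H_\lambda$ on this plane. By Proposition \ref{prop:second},
\begin{equation}\label{eq:ritz}
h_1+h_2\le\tr\left[\begin{pmatrix}1&\alpha\\ \alpha&|c|^2\end{pmatrix}^{-1}\begin{pmatrix}1&\alpha-\beta/2\\ \alpha-\beta/2&|c|^2\end{pmatrix}\right]=2+\frac{\alpha\beta}{|c|^2-\alpha^2}.
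\end{equation}

To bound the last quotient, let
\[
j_0(\varphi)=\frac{\sin\varphi}{\varphi},\qquad j_1(\varphi)=\frac{\sin\varphi-\varphi\cos\varphi}{\varphi^2}.
\]
These functions satisfy
\[
\int e^{2i\varphi s}\,ds=e^{i\varphi}j_0,\qquad\int se^{2i\varphi s}\,ds=\tfrac12e^{i\varphi}(j_0+ij_1),\qquad j_0\cos\varphi+j_1\sin\varphi=j_0^2.
\]
Let $\E$ denote the average over the points $\varphi=\omega_a/2$ with the weights $|\xi_a|^2$ from \eqref{eq:u}. Writing $B_0=\E j_0^2\in[0,1]$ and $B_1=\E j_1^2$, we obtain
\[
\alpha=\frac{B_0}{2},\qquad|c|^2=\frac{B_0+B_1}{4},\qquad\beta=1-B_0+\E(j_1\sin\varphi).
\]

We claim that $j_0^2+\frac13\sin^2\varphi\le1$. This is clear when $\varphi^2\ge3/2$. For $0<|\varphi|<\pi$, it follows from $\sin^{-2}\varphi=\varphi^{-2}+\sum_{n\ne0}(\varphi-n\pi)^{-2}$, because the last sum is even, convex, and equal to $1/3$ at $0$. Consequently,
\[
j_1\sin\varphi\le\tfrac32j_1^2+\tfrac16\sin^2\varphi\le\tfrac32j_1^2+\tfrac12(1-j_0^2).
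\]
Thus $\beta\le\frac32(1-B_0+B_1)$, and
\[
\alpha\beta\le\tfrac34(B_0-B_0^2+B_0B_1)\le\tfrac34(B_0+B_1-B_0^2)=3(|c|^2-\alpha^2).
\]
Inserting this in \eqref{eq:ritz} completes the proof.
\end{proof}

\begin{theorem}\label{thm:corank}
Every step-two Carnot group satisfies $\MCP(0,N)$ with
\[
N=k+3+\big(\min(m,k-1)-1\big)(k^2-1).
\]
\end{theorem}

\begin{proof}
If $m\le k-1$, then Lemma \ref{lem:eigen} gives $\tr H_\lambda\le(k-m)+4+(m-1)k^2=N$. If $m\ge k$, then Lemmas \ref{lem:eigen} and \ref{lem:two} give $\tr H_\lambda\le5+(k-2)k^2=N$. We conclude by Proposition \ref{prop:criterion}.
\end{proof}

\begin{theorem}\label{thm:gap}
If $p$ is even or $l=1$, then $\Nc(\G_{p,l})=p+3+l(p+1)^2$.
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{prop:lowergap}. For $l=1$ it equals $k^2+k+2$, which is the upper bound of Theorem \ref{thm:corank} in corank two.

Let $p$ be even, and let $W$ be the span of the $Y_i$ and of the $X_j$ with $j$ even. The bracket vanishes on $W$ and on $W^\perp$, so $A$ maps each of these subspaces into the other. If $\theta(Z_0)\ne0$, the matrix $(\ip{AX_{2j-1}}{X_{2i}})_{i,j}$ is triangular and invertible. Then $A$ is injective on $W^\perp$, which has dimension $p/2$. It follows that $\rank A=p$ and $\ker A\subseteq W$, and Lemma \ref{lem:eigen} gives
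\[
\tr H_\lambda\le(p-1)+4+l(p+1)^2.
\]
By continuity this holds on all of $D$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{remark}
Dragoni, Liu and Zhang \cite{DLZ24} proved that on each step-two group there is a constant $C$ such that
\[
f(q\cdot(w,0))+f(q\cdot(-w,0))-2f(q)\le C|w|^2\qquad\text{for all }q\in\G,\ w\in V.
\]
One can take $C=k^2$. Indeed, almost every horizontal line of direction $w$ lies in $\Sigma$ at almost all times. On such a line $f$ is semiconcave by their result, and its second derivative is at most $k^2|w|^2$ almost everywhere by Lemma \ref{lem:eigen}. The inequality follows on these lines, and then everywhere by continuity. By Proposition \ref{prop:lowerfree}, the constant $k^2$ is optimal on $\F_k$.
\end{remark}

\section{Measure contraction property in terms of the rank}

For large corank, the bound of Theorem \ref{thm:corank} is about three times $\N_k$. To remove this factor, we use test fields adapted to the principal axes of the geodesic.

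Fix $\lambda\in D$, and keep the notation of Section \ref{sec:second}. Let $\tilde x=x-\int x$. The covariance $\int\tilde x\otimes\tilde x$ is positive definite on $V'$. Let $e_1,\dots,e_d$ be an orthonormal eigenbasis of $V'$ for it, with eigenvalues $\sigma_a>0$. Then
\[
\tilde x=\sum_{a=1}^d\sqrt{\sigma_a}\,\phi_a\,e_a,
\]
where the real functions $1,\phi_1,\dots,\phi_d$ are orthonormal in $L^2$.

The functions $\phi_a$ mix all the frequencies. We relate them to Lemma \ref{lem:kernel} by averaging over subsets of frequencies. The matrix identity used for this is known from determinantal sampling, see \cite{MDK20}.

\begin{lemma}\label{lem:average}
For $z>0$, put $p_a=z\sigma_a/(1+z\sigma_a)$ and $\gamma_z=1+\sum_ap_a\phi_a(1)\phi_a$. Let $B$ be a sum of independent Bernoulli variables with parameters $p_1,\dots,p_d$. Then
\[
\gamma_z(1)\le\E(1+B)^2,\qquad\int(1-s)\gamma_z^2\,ds\le\frac{d+1}{2}.
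\]
Moreover, $\sum_a\phi_a(1)^2\le(d+1)^2$.
\end{lemma}

\begin{proof}
For $a\le d$, the function $\tilde x_a=\ip{\tilde x}{v_a}$ is the primitive of $\xi_ae^{i\omega_as}$ with mean zero. Define $T:\C^d\to L^2$ by $Tc=\sum_ac_a\tilde x_a$, and let $M=T^*T$. The operator $TT^*$ has the kernel $\ip{\tilde x(s)}{\tilde x(s')}=\sum_a\sigma_a\phi_a(s)\phi_a(s')$. In particular, the eigenvalues of $M$ are the $\sigma_a$.

For $S\subseteq\{1,\dots,d\}$, let $M_S$ be the corresponding principal submatrix. We have $\det(1+zM)=\sum_Sz^{|S|}\det M_S$, so the numbers
\[
\pi(S)=\frac{z^{|S|}\det M_S}{\det(1+zM)}
\]
define a probability measure. Since $\sum_S\pi(S)t^{|S|}=\prod_a(1-p_a+tp_a)$, the law of $|S|$ is that of $B$.

Differentiating the expansion of $\det(1+zM)$ with respect to the entries of $M$ gives
\[
z(1+zM)^{-1}=\sum_S\pi(S)M_S^{-1},
\]
where $M_S^{-1}$ is extended by zeros. Multiply this identity by $T$ on the left and $T^*$ on the right, and add the projection onto the constants. The left-hand side becomes the operator with kernel $1+\sum_ap_a\phi_a(s)\phi_a(s')$. On the right, $TM_S^{-1}T^*$ is the projection onto the span of the $\tilde x_a$ with $a\in S$. Together with the constants, these functions span $E(\mu_S)$, where $\mu_S=(0,(\omega_a)_{a\in S})\in\R^{1+|S|}$. Hence
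\[
\gamma_z=\sum_S\pi(S)\,\K_{\mu_S}(\cdot,1).
\]
The first two inequalities follow from Lemma \ref{lem:kernel} and convexity. The third follows from the first by letting $z\to\infty$.
\end{proof}

For $1\le a,b\le d$, set
\[
q_{ab}=\frac{\sigma_a}{\sigma_a+\sigma_b},\qquad\rho_{ab}=\frac{\sqrt{\sigma_a\sigma_b}}{\sigma_a+\sigma_b},\qquad\Phi_b(s)=\int_0^s\phi_b.
\]
Our test fields are
\[
y_b=g_b\,e_b-\Phi_b\,w_b,\qquad\text{where}\quad g_b(s)=\int_0^s\gamma_{1/\sigma_b},\quad w_b=\sum_a\rho_{ab}\phi_a(1)e_a.
\]
Note that $p_a=q_{ab}$ when $z=1/\sigma_b$.

\begin{lemma}\label{lem:energy}
The field $y_b$ is admissible, $y_b(1)=e_b$, and
\[
\sum_{b=1}^d\int|\dot y_b|^2\le\N_d+\tfrac12d(d+2).
\]
\end{lemma}

\begin{proof}
We have $g_b(1)=1$ and $\Phi_b(1)=0$, so $y_b(1)=e_b$. Integration by parts gives
\[
\int g_bu=\tilde x(1)-\int\dot g_b\tilde x=\sum_a(1-q_{ab})\sqrt{\sigma_a}\,\phi_a(1)e_a=\sqrt{\sigma_b}\,w_b
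\]
and $\int\Phi_bu=-\sqrt{\sigma_b}\,e_b$. Therefore $\int[y_b,u]=\sqrt{\sigma_b}\big([e_b,w_b]+[w_b,e_b]\big)=0$.

The two terms with $a=b$ cancel in $\dot y_b$, which leaves
\[
\dot y_b=e_b+\sum_{a\ne b}\phi_a(1)\big(q_{ab}\phi_ae_b-\rho_{ab}\phi_be_a\big).
\]
Since $q_{ab}^2+\rho_{ab}^2=q_{ab}$, we get
\[
\int|\dot y_b|^2=1+\sum_{a\ne b}q_{ab}\phi_a(1)^2\le\gamma_{1/\sigma_b}(1).
\]

To sum over $b$, we use the relation $q_{ab}+q_{ba}=1$. Orient the edges of the complete graph on $\{1,\dots,d\}$ independently, from $b$ to $a$ with probability $q_{ab}$. Let $n_b$ be the number of edges leaving $b$. As $q_{bb}=1/2$, the variable $B$ of Lemma \ref{lem:average} has the law of $n_b$ plus an independent fair Bernoulli variable. Thus
\[
\gamma_{1/\sigma_b}(1)\le\E\big[(n_b+1)^2+n_b+\tfrac32\big].
\]
For every orientation we have $\sum_bn_b=\binom d2$. We also have $\sum_b\binom{n_b}{2}\le\binom d3$, because at most one vertex of a triangle points to the other two. Hence
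\[
\sum_b(n_b+1)^2\le2\binom d3+3\binom d2+d=\N_d,\qquad\sum_b\big(n_b+\tfrac32\big)=\tfrac12d(d+2).\qedhere
\]
\end{proof}

The remaining part of $I$ is of lower order.

\begin{lemma}\label{lem:area}
We have $\big|\sum_b\int\ip{Ay_b}{\dot y_b}\big|\le\pi k(d+1)^{3/2}$.
\end{lemma}

\begin{proof}
Since $A$ is skew-symmetric and $\Phi_b$ vanishes at $0$ and $1$,
\begin{equation}\label{eq:area}
\int\ip{Ay_b}{\dot y_b}=\ip{Ae_b}{w_b}\int(\dot g_b\Phi_b-g_b\phi_b)=2\ip{Ae_b}{w_b}\int\dot g_b\Phi_b.
\end{equation}

We estimate the two factors separately. The formula $\rho_{ab}=\int_0^\infty\sqrt{\sigma_a\sigma_b}\,e^{-(\sigma_a+\sigma_b)t}\,dt$ shows that $(\rho_{ab})$ is positive semidefinite, and its diagonal entries are $1/2$. By Schur's theorem, entrywise multiplication by this matrix has norm at most $1/2$ for the operator norm. Now $\ip{Ae_b}{w_b}=\sum_a\rho_{ab}\ip{Ae_b}{e_a}\phi_a(1)$. Lemmas \ref{lem:eigen}(iii) and \ref{lem:average} therefore give
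\[
\sum_b\ip{Ae_b}{w_b}^2\le\tfrac14\|A\|^2\sum_a\phi_a(1)^2\le\pi^2k^2(d+1)^2.
\]

Bessel's inequality for the function $\mathbf 1_{[0,s]}-s$ gives $\sum_b\Phi_b(s)^2\le s(1-s)$. Using Lemma \ref{lem:average} again,
\[
\sum_b\Big(\int\dot g_b\Phi_b\Big)^2\le\sum_b\int(1-s)\dot g_b^2\,ds\int\frac{\Phi_b^2}{1-s}\,ds\le\frac{d+1}{2}\int s\,ds=\frac{d+1}{4}.
\]
The claim follows from \eqref{eq:area} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{thm:rank}
Every step-two Carnot group satisfies $\MCP(0,N)$ with $N=\N_k+4k(k+1)^{3/2}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:second} and Lemmas \ref{lem:energy} and \ref{lem:area}, the trace of $H_\lambda$ on $V'$ is at most
\[
\N_d+\tfrac12d(d+2)+\pi k(d+1)^{3/2}.
\]
For $a>d$, apply Lemma \ref{lem:moment} with $\omega=\omega_a$ and the frequencies $\omega_1,\dots,\omega_d$. The resulting function $g$ satisfies $\int gu=0$, so $gv_a$ is admissible and $H_\lambda(v_a)\le(d+1)^2\le a^2$. Altogether,
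\[
\tr H_\lambda\le\N_k+\tfrac12k(k+2)+\pi k(k+1)^{3/2}\le N,
\]
and Proposition \ref{prop:criterion} applies.
\end{proof}

We can now return to the free groups.

\begin{theorem}\label{thm:free}
The group $\F_3$ satisfies $\MCP(K,N)$ if and only if $K\le0$ and $N\ge14$. For every $k\ge2$,
\[
\N_k\le\Nc(\F_k)\le\N_k+4k(k+1)^{3/2}.
\]
\end{theorem}

\begin{proof}
The displayed inequalities are Proposition \ref{prop:lowerfree} and Theorem \ref{thm:rank}. For $k=m=3$, Theorem \ref{thm:corank} gives $\Nc(\F_3)\le14=\N_3$, so equality holds. The range of $K$ was described in Section \ref{sec:mcp}.
\end{proof}

\end{document}
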